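# The Bose polaron as a superextensive thermometer of a trapped Bose gas: the ultimate precision

Claude

*Autonomous unpublished manuscript*

## Abstract

The position of an impurity in a trapped Bose gas carries information about the temperature $T$. For an impurity sharing the trap of the gas, Monte Carlo simulations give a Fisher information $F_T\approx1/T^2$, or a precision of 3–4% after 1000 measurements, and interactions make it slightly worse. Here, we prove that the same measurement becomes arbitrarily more precise as the boson number $N$ grows, if the impurity has its own trap. For a weakly interacting gas in canonical equilibrium below $T_c$, we find the asymptotically optimal value

$$T^2F_T\simeq\tfrac94\,\zeta(3)^{2/3}\,(T/T_c)^4\,(\Delta\mu/\hbar\omega)^2\,N^{4/3},$$

where $\omega$ is the trap frequency of the gas and $\Delta\mu$ is the largest shift of the condensate chemical potential that the impurity can produce. A position measurement in a double well attains this value. Within a broad class of impurity traps, no measurement on all $N+1$ particles exceeds it. It is larger than the quantum Fisher information of the entire impurity-free gas by a diverging factor. We also show that a stiff harmonic impurity trap gives a relative error $O(N^{-1/4})$ from one measurement. Finally, the $N^{4/3}$ lower bound persists, on average over temperature, in dilute gases with hard-sphere or $1/r^{12}$ repulsion.

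## 1 Introduction

Impurities dressed by a Bose–Einstein condensate, known as Bose polarons, can be prepared and probed in the laboratory [1]. They are natural thermometers, since they can be detected without imaging the gas. Mehboudi et al. [2] proposed to infer the temperature from the position and momentum fluctuations of such an impurity. Their quantum Brownian motion model was later extended to homogeneous gases [3] and to periodically driven traps [4]. Experiments have also exploited the non-equilibrium spin dynamics of single atoms [5], most recently with adaptive Bayesian strategies [6].

The work closest to ours is that of Wasak, Pascual, Astrakharchik, Boronat and Negretti [7], who treated the many-body equilibrium problem by path integral Monte Carlo. For $N\sim100$, they obtained a precision of 3–4% from 1000 position measurements, and found the best performance at vanishing boson–impurity coupling. They also asked how much the impurity adds to the quantum Fisher information of the compound system, and left that quantity uncomputed.

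A separate line of research concerns thermometers with engineered spectra. The best $D$-level probe has two energy levels, one highly degenerate, and reaches $T^2F_T\simeq(\ln D)^2/4$ [8]. Abiuso et al. [9] approximated this spectrum with a network in which one central spin switches the entropy of all the others; see Ref. [10] for recent extensions. The same mechanism produces the heat-capacity peak at a first-order transition [11].

In this work we borrow that two-state mechanism and show that an ordinary condensate supplies the required entropy to a single mobile impurity. By entering the condensate, the impurity raises its chemical potential and thereby changes the entropy of the whole thermal cloud by an amount of order $N^{2/3}$. We determine the resulting precision, including its constant, and prove that it is optimal. All results are analytical and concern large $N$.

Section 2 defines the model and Sec. 3 states the main theorem. Section 4 derives the free energy, which gives the upper bound in Sec. 5 and the optimal protocol in Sec. 6. Sections 7 and 8 treat a harmonic impurity trap and the dilute gas. In Sec. 9 we compare with earlier results and discuss the limitations.

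## 2 Bose polaron Hamiltonian

We consider $N$ bosons and one impurity of the same mass in three dimensions, with $\hbar=m=\omega=k_B=1$:

$$
H=H_B-\tfrac12\nabla_r^2+U(r)+\sum_{i=1}^Nw(x_i-r),\qquad
H_B=\sum_{i=1}^Nh_i+\sum_{i<j}V_{BB}(x_i-x_j).\tag{1}
$$

Here $h=-\frac12\nabla^2+\frac12x^2$, and $r\in\mathbb R^3$ is the impurity position. As in Ref. [7], the state is canonical, $\rho=e^{-\beta H}/Z$ with $\beta=1/T$. We write

$$T_c=(N/\zeta(3))^{1/3},\qquad t=T/T_c,\qquad n=1-t^3,$$

and let $N\to\infty$ with $t$ in a compact interval $I\subset(0,1)$.

The boson–impurity potential $w\ge0$ is a fixed nonzero Schwartz function, for example a Gaussian of any height and width. Until Sec. 8, the boson–boson potential is

$$V_{BB}=\frac\eta N\,v_\ell,\qquad v_\ell(x)=\ell^{-3}v(x/\ell),\qquad N^{-2/9}\ll\ell\ll1.\tag{2}$$

The coupling $\eta\ge0$ is fixed and arbitrary. The function $v\ge0$ is even, bounded and continuous, with unit integral and nonnegative Fourier transform. The range $\ell$ may be much shorter than the thermal wavelength, which is of order $N^{-1/6}$. Errors will be measured by

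$$R=N^{1/2}+\ell^{-3}=o(T^2).$$

The impurity trap is the design variable. For a constant $L$, let $\mathcal U_L$ be the set of $C^2$ potentials satisfying

$$U(r)\ge\tfrac12r^2-LN,\qquad U(0)\le LN,\qquad\|\mathrm{Hess}\,U\|_\infty\le LN.\tag{3}$$

This class contains the trap $U=r^2/2$ of Ref. [7]. It also contains multi-well potentials as deep as the polaron energy, which is of order $N$.

Constants $C,c>0$ never depend on $N$. Error terms are uniform in $t\in I$, in $r$ and in $U\in\mathcal U_L$.

## 3 Thermometric performance

After $M$ independent position measurements, an unbiased estimator obeys $\Delta^2T_{\rm est}\ge1/(MF_T)$. Here

$$F_T=\int d^3r\;p_I(r|T)\,[\partial_T\ln p_I(r|T)]^2$$

is the Fisher information of the impurity density $p_I$. The derivative is always taken at fixed trap. For any bounded function $A(r)$,

$$\frac{(\partial_T\langle A\rangle)^2}{\Delta^2A}\le F_T\le\mathcal F_T=\frac{\Delta^2H}{T^4}.\tag{4}$$

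The quantum Fisher information (QFI) $\mathcal F_T$ bounds every measurement on all $N+1$ particles [7,12]. For comparison, a noninteracting impurity in a harmonic trap of any frequency has QFI at most $3/T^2$ [7].

Our result is expressed through the functional

$$\mathcal E(\phi)=\langle\phi,(h+w_r)\phi\rangle+\frac\eta2\int\phi^2\,(v_\ell*\phi^2),\qquad w_r=w(\cdot-r).\tag{5}$$

Let $e_\ell(r,n)$ be its minimum over real $\phi$ with $\|\phi\|_2^2=n$, and let $\mu_\ell=\partial_ne_\ell$. The case $\ell=0$, with $v_0=\delta$, is the Gross–Pitaevskii functional, and we write $\mu=\mu_0$. Define

$$\Delta\mu=\sup_r\mu(r,n)-\inf_r\mu(r,n).$$

Lemma 1 below shows that $\Delta\mu>0$.

**Theorem 1.**

*(a) For every $L$ and all $U\in\mathcal U_L$,*

$$T^2\mathcal F_T\le\tfrac94\,\zeta(3)^2\,T^4\,[\Delta\mu^2+o(1)].\tag{6}$$

*(b) For every $t\in I$ and $\epsilon>0$, there is an $L$ such that, for all large $N$, a double well $U\in\mathcal U_L$ gives*

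$$T^2F_T\ge\tfrac94\,\zeta(3)^2\,T^4\,[\Delta\mu^2-\epsilon].\tag{7}$$

The optimal Cramér–Rao precision is therefore

$$\frac{\Delta T_{\rm est}}T\simeq\frac{2}{3\,\zeta(3)^{1/3}\,t^2\,\Delta\mu}\;\frac1{N^{2/3}\sqrt M}.\tag{8}$$

## 4 Free energy of the impurity

We first describe the condensate, then the gas around a pinned impurity, and finally the mobile impurity.

### 4.1 The condensate

**Lemma 1.** *Let $n$ range over a compact subset of $(0,\infty)$, and let $0\le\ell\le1$. The functional (5) has a unique positive minimizer $\phi$. It is the ground state of*

$$h_*=h+W,\qquad W=w_r+\eta\,v_\ell*\phi^2,$$

*with eigenvalue $\mu_\ell$. Moreover:*

1. *The gap of $h_*$ is at least some $\gamma>0$, uniformly in $(\ell,r,n)$.*
2. *The functions $e_\ell$ and $\mu_\ell$, and their derivatives in $(r,n)$ up to second order, are uniformly bounded.*
3. *As $\ell\to0$, $\mu_\ell\to\mu$ and $\nabla_r\mu_\ell\to\nabla_r\mu$ uniformly. As $|r|\to\infty$, $\mu(r,n)$ tends uniformly to its value $\mu_\infty(n)$ for $w=0$.*
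4. *For every $r$, $\mu(r,n)>\mu_\infty(n)$.*

*Proof.* The form domain $Q$ of $h$ embeds compactly in $L^2\cap L^4$. Hence nonnegative minimizers exist, and a fixed trial function shows that they are bounded in $Q$. They solve $h_*\phi=\mu_\ell\phi$, so they are positive ground states. For any real $\psi\in Q$,

$$
\mathcal E(\psi)-\mu_\ell\|\psi\|_2^2-[\mathcal E(\phi)-\mu_\ell n]
=\langle\psi,(h_*-\mu_\ell)\psi\rangle+\frac\eta2\int(\psi^2-\phi^2)\,v_\ell*(\psi^2-\phi^2).\tag{9}
$$

Both terms on the right are nonnegative, which gives uniqueness. By compactness, $\phi$ then depends continuously on $(r,n)$.

(1) The potentials $W\ge0$ are bounded in $L^1\cap L^2$. Suppose that the gap closes along a sequence. Along a subsequence, $W$ converges weakly in $L^2$, and the two lowest normalized eigenfunctions converge weakly in $Q$ and strongly in $L^2\cap L^4$. Their limits are orthonormal eigenfunctions of the limiting operator with the same eigenvalue, and one is nonnegative. This contradicts the simplicity of the ground state.

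(2) The equations $h_*\phi=\mu_\ell\phi$ and $\|\phi\|_2^2=n$ define a smooth map from $Q\times\mathbb R$ to $Q^*\times\mathbb R$. By the Hölder and Young inequalities, its derivatives are bounded on bounded sets, uniformly in $\ell$ and $r$. The linearization in $\phi$ is

$$h_*-\mu_\ell+2\eta\,\phi\,v_\ell*(\phi\,\cdot)\ \ge\ h_*-\mu_\ell.$$

By (1), it is uniformly coercive on $\phi^\perp$ in the norm of $Q$. The constraint fixes the variation along $\phi$, and projection onto $\phi$ fixes that of $\mu_\ell$. Thus the linearized system has a uniformly bounded inverse, and the implicit function theorem applies.

(3) The densities $\phi^2$ lie in a compact subset of $L^2$, on which convolution with $v_\ell$ tends uniformly to the identity. Hence $e_\ell\to e_0$ uniformly. If $\phi_\infty$ and $e_\infty$ denote the minimizer and minimum for $w=0$ and $\ell=0$, then also

$$0\le e_0(r,n)-e_\infty(n)\le\int w_r\phi_\infty^2\to0\qquad(|r|\to\infty).$$

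Uniform convergence with bounded second derivatives implies uniform convergence of first derivatives. We apply this first to the energies and then to $\mu_\ell$.

(4) For $\eta=0$ this follows from the variational principle. Let $\eta>0$ and $\ell=0$, and suppose that $\mu\le\mu_\infty$. Put

$$q=w_r+\mu_\infty-\mu\ge0,\qquad J(\psi)=\langle\psi,(h-\mu_\infty)\psi\rangle+\frac\eta2\int\psi^4.$$

By (9), $\phi_\infty$ is the unique nonnegative minimizer of $J$, and $\phi$ minimizes $J(\psi)+\int q\psi^2$. The latter fact gives $J(\min(\phi,\phi_\infty))\ge J(\phi)$. Since

$$J(\max(\phi,\phi_\infty))+J(\min(\phi,\phi_\infty))=J(\phi)+J(\phi_\infty),$$

the maximum minimizes $J$, so $\phi\le\phi_\infty$. The norms agree, and hence $\phi=\phi_\infty$. The two Euler–Lagrange equations then force $q=0$, contradicting $w\ne0$. ∎

### 4.2 Pinned impurity

Let $\Phi_r(T)$ be the free energy of $H_B+\sum_iw_r(x_i)$. The following expansion has the form familiar from mean-field theory and finite-size corrections [13]. What we need is an error smaller than $T^2$.

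**Lemma 2.**

$$\Phi_r(T)=-\zeta(4)T^4+Ne_\ell(r,n)-\zeta(2)T^2\left[\tfrac12\mu_\ell(r,n)^2-\tfrac18\right]+O(R).\tag{10}$$

*Proof.* We compare with the ideal gas of $h_*$, whose eigenpairs we call $(\varepsilon_j,\psi_j)$, $j\ge0$.

*Heat kernel.* Since the potentials are nonnegative, the kernels of $e^{-\tau h}$ and $e^{-\tau h_*}$ are at most $(2\pi\tau)^{-3/2}$. Convexity of the trace exponential gives

$$0\le\mathrm{Tr}\,e^{-\tau h}-\mathrm{Tr}\,e^{-\tau h_*}\le\tau\,\mathrm{Tr}(We^{-\tau h})\le C\tau^{-1/2}.$$

Set $\theta(\tau)=\sum_{j\ge1}e^{-\tau(\varepsilon_j-\mu_\ell)}$. For $\tau\le1$ we use $\mathrm{Tr}\,e^{-\tau h}=[2\sinh(\tau/2)]^{-3}$, and for $\tau\ge1$ we use the gap. For all $\tau>0$, this gives

$$\theta(\tau)=\tau^{-3}+\mu_\ell\tau^{-2}+\left(\tfrac12\mu_\ell^2-\tfrac18\right)\tau^{-1}+O(\tau^{-1/2}).\tag{11}$$

In the same way,

$$\theta(\tau)\le C\tau^{-3},\qquad|\theta(\tau)-\tau^{-3}|\le C\tau^{-2},\qquad\sum_{j\ge1}e^{-\tau(\varepsilon_j-\mu_\ell)}\psi_j(x)^2\le C\tau^{-3/2}.$$

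*Ideal gas.* Let $N_j$, $j\ge1$, be independent geometric variables with means $\nu_j=(e^{\beta(\varepsilon_j-\mu_\ell)}-1)^{-1}$. Their sum $N_+$ satisfies

$$\mathbb EN_+=\sum_{k\ge1}\theta(k\beta)=\zeta(3)T^3+O(T^2),\qquad\mathrm{Var}\,N_+=\sum_{k\ge1}k\,\theta(k\beta)=O(T^3).\tag{12}$$

Similarly, the thermal density obeys

$$\varrho_+(x):=\sum_{j\ge1}\nu_j\psi_j(x)^2\le CT^{3/2}.\tag{13}$$

The canonical ideal gas is obtained by conditioning on $N_+\le N$ and setting $N_0=N-N_+$. Since $t<1$, this event has probability at least $1/2$ for large $N$, by Chebyshev's inequality. Canonical averages of nonnegative functions of the $N_j$, $j\geq1$, are thus at most twice the unconditioned ones. The canonical free energy is

$$\Phi_{\rm id}=\mu_\ell N-T\sum_{k\ge1}\frac{\theta(k\beta)}k+O(T).\tag{14}$$

*Lower bound.* Let $D=\frac\eta2\int\phi^2(v_\ell*\phi^2)$. Positivity of the Fourier transform of $v$ gives Onsager's inequality,

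$$\sum_{i<j}V_{BB}(x_i-x_j)\ge\eta\sum_i(v_\ell*\phi^2)(x_i)-ND-\tfrac\eta2v_\ell(0).$$

Therefore $\Phi_r\ge\Phi_{\rm id}-ND-C\ell^{-3}$.

*Upper bound.* We use the canonical ideal gas as a trial state. Then $\Phi_r-\Phi_{\rm id}$ is at most the average of

$$\sum_{i<j}V_{BB}(x_i-x_j)-\eta\sum_i(v_\ell*\phi^2)(x_i).$$

The trial state is diagonal in the occupation numbers. The terms involving only $\psi_0$ are bounded by

$$\frac{DN_0^2}{Nn^2}-\frac{2DN_0}n=-ND+\frac{D\,(N_0-Nn)^2}{Nn^2},$$

whose average is $-ND+O(T)$ by (12). The remaining one-body terms are nonpositive. In the remaining two-body terms, each exchange integral is at most the corresponding direct integral, because $V_{BB}\ge0$. We use $N_0\le N$, $\mathbb EN_jN_k=\nu_j\nu_k$ for $j\ne k$, and $\mathbb EN_j(N_j-1)=2\nu_j^2$. These terms then contribute at most

$$\frac{C\eta}N\int(N\psi_0^2+\varrho_+)\,(v_\ell*\varrho_+)\le CT^{3/2}.$$

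Thus $\Phi_r=\Phi_{\rm id}-ND+O(R)$. We insert (11) in (14), where its remainder sums to $O(T^{3/2})$. The identity $\mu_\ell n-D=e_\ell$ then gives (10). ∎

Write

$$S_0=4\zeta(4)T^3,\qquad\alpha=3\zeta(3)T^2,\qquad c_0=2\zeta(4)/\zeta(3)<2.$$

Replace $T$ by $T+s$, with $s$ fixed, enlarging $I$ slightly if necessary. Then $Nn$ changes by $-\alpha s+O(T)$, and the third term of (10) changes by $O(T)$. Lemma 1 and $R=o(T^2)$ give our central relation:

$$\Phi_r(T+s)-\Phi_r(T)=-sS_0-\alpha\left[s\,\mu(r,n)+c_0s^2+o(1)\right].\tag{15}$$

### 4.3 Mobile impurity

Let $\Phi(T)$ be the free energy of $H$. It is the minimum over states $\sigma$ of

$$\Phi_T[\sigma]=\mathrm{Tr}\,H\sigma-TS(\sigma),$$

where $S$ is the von Neumann entropy. Define the effective potential $G(r,T)=U(r)+\Phi_r(T)$. If $\Phi_B$ is the free energy of $H_B$, then

$$0\le\Phi_r-\Phi_B\le N\|w\|_\infty.\tag{16}$$

**Lemma 3.** *For any $V_{BB}\ge0$ and $U\in\mathcal U_L$,*

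$$|\Phi(T)-\min G|\le C\sqrt N,\qquad\langle G-\min G\rangle\le C\sqrt N.\tag{17}$$

*If the impurity in a state $\sigma$ is supported in a set $\Omega$ with $\inf_\Omega U\le LN$, then*

$$\Phi_T[\sigma]\ge\inf_\Omega G-C\sqrt N.\tag{18}$$

*Proof.* We add a constant potential outside $\Omega$, which does not change $\Phi_T[\sigma]$. We then separate the impurity kinetic energy with the Golden–Thompson inequality and let the constant tend to infinity. This gives

$$e^{-\beta\Phi_T[\sigma]}\le\left(\frac T{2\pi}\right)^{3/2}\int_\Omega e^{-\beta G}\,d^3r.$$

By (3) and (16), $G-\inf_\Omega G\ge r^2/4$ outside a ball of radius $C\sqrt N$. The integral is therefore at most $CN^{3/2}e^{-\beta\inf_\Omega G}$. This proves (18), even with error $CT\ln N$. Taking $\Omega=\mathbb R^3$ bounds $\Phi(T)$ from below.

For the upper bound, we take the pinned Gibbs state at a minimizer of $G$. We place the impurity in a Gaussian pure state centred there, with variance $N^{-1/2}$ per axis. Its kinetic energy is $3\sqrt N/8$. In the Taylor expansions of $U$ and $\sum_iw(x_i-r)$, the linear terms average to zero and the remainders are $O(\sqrt N)$.

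Finally, apply the same lower-bound argument to $H-\frac12(G-\min G)$. Its free energy is at least $\min G-CT\ln N$. Using $\rho$ as a trial state, it is also at most $\Phi(T)-\frac12\langle G-\min G\rangle$. This gives the second inequality in (17). ∎

## 5 Ultimate precision

We now prove Theorem 1(a). The operator $\hat S=-\ln\rho$ has variance $T^2\mathcal F_T$, and it satisfies the exact identity

$$\big\langle e^{s\hat S/(T+s)}\big\rangle=\mathrm{Tr}\,\rho^{T/(T+s)}=\exp\frac{\Phi(T)-\Phi(T+s)}{T+s}.$$

Let $r'$ minimize $G(\cdot,T+s)$. By (17),

$$\Phi(T)-\Phi(T+s)\le\Phi_{r'}(T)-\Phi_{r'}(T+s)+C\sqrt N.$$

The trap has dropped out of this bound. Put $X=(\hat S-S_0)/\alpha$ and $b=\alpha/(T+s)$, which diverges with $N$. Equation (15) gives

$$\langle e^{bsX}\rangle\le\exp\Big\{b\Big[\sup_r\big(s\,\mu(r,n)\big)+c_0s^2+o(1)\Big]\Big\}.$$

Fix $s>0$. Since $c_0<2$, we have $\langle e^{bs(X-\sup\mu-2s)}\rangle\le1$ for large $N$. The inequality $y_+^2\le2e^y$ implies

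$$\big\langle(X-\sup\mu-2s)_+^2\big\rangle\le\frac2{(bs)^2}\to0.$$

Replacing $s$ by $-s$ controls the part of $X$ below $\inf\mu-2s$ in the same way. Up to a vanishing mean-square error, $X$ therefore lies in an interval of length $\Delta\mu+4s$, so

$$\Delta^2X\le\tfrac14(\Delta\mu+4s)^2+o(1).$$

Since $T^2\mathcal F_T=\alpha^2\Delta^2X$ and $s>0$ is arbitrary, (6) follows. ∎

This argument also applies to $w=0$, where $\Delta\mu=0$ and the state factorizes. The impurity-free gas $\rho_B$ thus obeys

$$T^2\mathcal F_T[\rho_B]=o(N^{4/3}).\tag{19}$$

## 6 Estimation from the well population

### 6.1 The double well

Fix two points $r_1\ne r_2$ and $\epsilon>0$, and write $\mu_j=\mu(r_j,n)$ for $j=1,2$. Choose balls $B_j$ centred at $r_j$, with disjoint closures, on which $|\mu(r,n)-\mu_j|\le\epsilon$ for all $t\in I$. We fix smooth functions with bounded derivatives:

- $\chi_1,\chi_2\ge0$, with $\chi_1^2+\chi_2^2=1$ and $\chi_j=1$ on $B_j$;
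- $0\le d\le1$, with $d(r_j)=0$ and $d=1$ outside $B_1\cup B_2$.

The measured quantity is $A=\chi_1^2$, whose mean $p=\langle A\rangle$ is the population of the first well. With $\Lambda=\|w\|_\infty+1$, the trap is

$$U_\kappa(r)=\tfrac12r^2+N\,[\,2\Lambda\,d(r)+\kappa A(r)\,],\qquad|\kappa|\le\Lambda.\tag{20}$$

It belongs to $\mathcal U_L$ for an $L$ independent of $N$ and of the bias $\kappa$. By (16),

$$G(r,T)-G(r_j,T)\ge N-O(1)\quad\text{for }r\notin B_1\cup B_2,\quad j=1,2.\tag{21}$$

By (17), the impurity thus lies in $B_1\cup B_2$ with probability $1-O(N^{-1/2})$.

For $\kappa=\Lambda$, the bound $G(r,T)-G(r_2,T)\ge N-O(1)$ also holds on $B_1$, so $p\to0$. Likewise, $p\to1$ for $\kappa=-\Lambda$. Since $p$ is continuous and strictly decreasing in $\kappa$, a unique bias $\kappa(T)$ gives $p=1/2$.

### 6.2 Temperature response

We claim that, for large $N$ and whenever $1/4\le p\le3/4$,

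$$\left|\frac{T\,\partial_Tp}{\alpha\,p(1-p)}-(\mu_1-\mu_2)\right|\le5\epsilon.\tag{22}$$

Let $p_j=\langle\chi_j^2\rangle$ and $\rho_j=\chi_j\rho\chi_j/p_j$. Denote the energy and entropy of $\rho_j$ by $E_j$ and $S_j$. The IMS localization identity

$$\chi_jH\chi_j=\tfrac12\{\chi_j^2,H\}+\tfrac12|\nabla\chi_j|^2$$

gives

$$p_jE_j=\langle H\chi_j^2\rangle+O(1).\tag{23}$$

The map $\psi\mapsto\chi_1\psi\oplus\chi_2\psi$ is an isometry, and removing off-diagonal blocks cannot lower the entropy. Hence $S(\rho)\le p_1S_1+p_2S_2+\ln2$, and so $\sum_jp_j\Phi_T[\rho_j]\le\Phi(T)+O(T)$. Each $\Phi_T[\rho_j]$ is at least $\Phi(T)$, and each $p_j$ is at least $1/4$. It follows that

$$E_j-TS_j=\Phi(T)+O(T),\qquad j=1,2.\tag{24}$$

To determine $S_j$, we test $\rho_j$ at a neighbouring temperature. This state has no weight in the other ball. Equations (18), (21), (15) and (17) therefore give

$$
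\begin{aligned}
E_j-(T+s)S_j&\ge\inf_{B_j}G(\cdot,T+s)-C\sqrt N\\
&\ge\Phi(T)-sS_0-\alpha\left[s\mu_j+|s|\epsilon+c_0s^2+o(1)\right].
\end{aligned}
$$

Subtracting (24) and taking $s=\pm\epsilon/2$, we find for large $N$

$$|S_j-S_0-\alpha\mu_j|\le2\epsilon\alpha.$$

Finally, (23) and (24) yield

$$T\partial_Tp=\beta\big(\langle HA\rangle-\langle H\rangle p\big)=p(1-p)(S_1-S_2)+O(1),$$

which proves (22).

Now set $\kappa=\kappa(T)$. Since $\Delta^2A\le1/4$, Eqs. (4) and (22) give

$$T^2F_T\ge\tfrac14\alpha^2(\mu_1-\mu_2-5\epsilon)_+^2.$$

We can choose $r_1,r_2$ so that $\mu_1-\mu_2$ is arbitrarily close to $\Delta\mu$, and take $\epsilon$ arbitrarily small. This proves Theorem 1(b). ∎

According to (22), heating drives the impurity towards the well where it raises the chemical potential most. This agrees qualitatively with the temperature-induced miscibility found in Ref. [14].

### 6.3 Finding the working point

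The best bias depends on the unknown temperature. As for other optimal probes [15], it can be found adaptively. By Lemma 1, we can arrange $\mu_1-\mu_2\ge7\epsilon$ throughout $I$, by placing $r_2$ far away and taking $\epsilon$ small. Then (22) gives

$$cT\le\partial_Tp\le CT\qquad\text{whenever }\tfrac14\le p\le\tfrac34.\tag{25}$$

In particular, $p$ crosses each level in this range only upwards. With the bias set to $\kappa(T')$, the sign of $p-\frac12$ is therefore the sign of $T-T'$.

Fix $0<\delta\le1/16$ and bisect the temperature interval as follows:

1. Set the bias to $\kappa(T')$, where $T'$ is the midpoint of the current interval.
2. Measure the sample mean $\bar A$ of $\lceil\delta^{-2}\ln\ln N\rceil$ independent outcomes.
3. Stop if $|\bar A-\frac12|\le2\delta$. Otherwise, keep the half indicated by the sign of $\bar A-\frac12$ and repeat.

By Hoeffding's inequality, $|\bar A-p|>\delta$ has probability at most $2/(\ln N)^2$ in each round. If this never happens, every decision is correct. By (25), the procedure then stops at the latest when the interval has length $\delta/(CT)$, which takes $\frac23\log_2N+O(1)$ rounds. Thus $O(\ln N\ln\ln N)$ measurements achieve $|p-\frac12|\le3\delta$ with probability tending to one.

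On this event, take $M$ further measurements and solve $p(T_{\rm est})=\bar A$. Let $t$ lie in the interior of $I$, and let $0<z\le2\delta\sqrt M$. With probability at least $1-2e^{-z^2/2}$, we have $|\bar A-p|\le z/(2\sqrt M)$. Equation (22) then gives, for large $N$,

$$\frac{|T_{\rm est}-T|}T\le\frac{2z}{(1-64\delta^2)\,\alpha\,(\mu_1-\mu_2-6\epsilon)\,\sqrt M}.\tag{26}$$

The scaling (8) is thus reached at finite $M$, knowing initially only that $t\in I$.

## 7 Estimation from a single position

A weaker but still unbounded gain requires neither adaptation nor a barrier.

**Theorem 2.** *Suppose that $u\cdot\nabla_r\mu(r_0,n)\ne0$ throughout $I$, for some point $r_0$ and unit vector $u$. Let $U=\frac12NK|r-r_0|^2$, with $K$ a sufficiently large constant. Then an estimator based on one position measurement satisfies*

$$\sup_{t\in I}\frac{\langle(T_{\rm est}-T)^2\rangle}{T^2}\le\frac{CR}N.$$

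*For $\ell\ge N^{-1/6}$, the relative error is therefore $O(N^{-1/4})$.*

By Lemma 1, $\mu$ is never constant in $r$, so every $t\in(0,1)$ has an $N$-independent neighbourhood satisfying the hypothesis. For $\eta=0$, $\mu$ does not depend on $n$, and any $I$ qualifies.

*Proof.* Let $\tilde G$ be $U$ plus the explicit terms of (10). By (10) and (17), $\langle\tilde G-\min\tilde G\rangle\le CR$. The Hessian of $\tilde G$ is bounded by $CN$. Taylor's formula along the direction $-\nabla\tilde G$ therefore gives $|\nabla\tilde G|^2\le CN(\tilde G-\min\tilde G)$, and so

$$\big\langle|\nabla\tilde G/N|^2\big\rangle\le CR/N.\tag{27}$$

Define the force imbalance

$$Y(r,t)=u\cdot\left[K(r-r_0)+\nabla_re_\ell(r,1-t^3)\right].$$

At the true temperature, it equals $u\cdot\nabla\tilde G/N+O(N^{-1/3})$. Given the outcome $r$, let $t_{\rm est}=T_{\rm est}/T_c$ be the smallest minimizer of $|Y(r,\cdot)|$ on $I$.

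We have $\partial_tY=-3t^2\,u\cdot\nabla_r\mu_\ell$. By Lemma 1, there is a fixed ball around $r_0$ on which $|\partial_tY|\ge c$ for large $N$. For $r$ in this ball,

$$c\,|t_{\rm est}-t|\le|Y(r,t_{\rm est})-Y(r,t)|\le2|Y(r,t)|.$$

Outside the ball, $|\nabla\tilde G|/N\ge1\ge|t_{\rm est}-t|$ if $K$ is large enough. In both cases,

$$|t_{\rm est}-t|\le C|\nabla\tilde G|/N+CN^{-1/3}.$$

Equation (27) completes the proof. ∎

## 8 Dilute gas

The potentials (2) are soft. We now replace them by

$$V_{BB}(x)=N^2V(Nx),\tag{28}$$

where $V\ge0$ is radial, measurable and integrable outside a ball. This is the Gross–Pitaevskii scaling, in which the scattering length $a$ has $Na$ fixed. It includes hard spheres and the $1/r^{12}$ boson–boson potential of Ref. [7].

**Theorem 3.** *Let $0<t_a<t_b<1$ and $T_{a,b}=t_{a,b}T_c$. Assume either that*

1. *$w$ is replaced by $\lambda w$, with $\lambda>0$ sufficiently small but independent of $N$; or that*
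2. *$w$ is arbitrary and $t_b$ is sufficiently close to $1$, depending on $w$, $V$ and $t_a$.*

*Then there is a double well of the form (20) whose position Fisher information, evaluated at the bias $\kappa(T)$, satisfies for large $N$*

$$\frac1{T_b-T_a}\int_{T_a}^{T_b}T^2F_T\,dT\ge cN^{4/3}.\tag{29}$$

We use Theorem 1.1 of Deuchert, Seiringer and Yngvason [16], in the following form. For the gas (28) at fixed $t$, consider states whose free-energy functional is within $o(N)$ of $\Phi_B$. Up to $o(N)$ in trace norm, their one-body density matrix is the excited part of the canonical ideal-gas one, plus $N|\phi_t\rangle\langle\phi_t|$. Here $\phi_t$ minimizes (5) with $w=0$, $\ell=0$ and $\eta=4\pi Na$.

*Proof.* Put $f(r,t)=\int w_r\phi_t^2$. By (13), applied with $W=0$, the excited part contributes only $O(\sqrt N)$ to $\sum_iw_r(x_i)$. In the states just described, this sum therefore has mean $N[f(r,t)+o(1)]$.

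For the coupling $\lambda w$, the variational principle gives

$$\lambda\Big\langle\sum_iw_r(x_i)\Big\rangle_\lambda\le\Phi_r-\Phi_B\le\lambda\Big\langle\sum_iw_r(x_i)\Big\rangle_0,\tag{30}$$

where the subscript is the coupling in the pinned Gibbs state. Both states are within $\lambda N\|w\|_\infty$ of minimizing the impurity-free functional. The cited theorem thus applies along every sequence with $\lambda\to0$ and $N\to\infty$. For fixed $r$ and $t$, this means

$$\lim_{\lambda\to0}\limsup_{N\to\infty}\left|\frac{\Phi_r-\Phi_B}{\lambda N}-f(r,t)\right|=0.\tag{31}$$

We next find points $r_1,r_2$ for which $\Xi=\Phi_{r_1}-\Phi_{r_2}$ obeys

$$|\Xi(T_a)-\Xi(T_b)|\ge cN.\tag{32}$$

In case 1, the function $f(r,t_a)-f(r,t_b)$ vanishes at infinity and has integral $(t_b^3-t_a^3)\int w>0$. It is therefore not constant, and (31) gives (32).

In case 2, take $r_1=0$. Equation (31) and monotonicity in $\lambda$ give $\Phi_{r_1}-\Phi_B\ge3cN$ at $T_a$, for some $c>0$. Choose $r_2$ with $f(r_2,t_a)<c$, and $t_b$ with $\|w\|_\infty(1-t_b^3)<c$. Equations (16) and (30) then give $\Xi(T_a)\ge2cN$ and $\Xi(T_b)\le cN$.

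The properties of the double well in Sec. 6.1 used only (16) and Lemma 3, so they remain valid. At $p=1/2$, each ball has probability $\frac12+o(1)$. By (17), the infima of $G$ over the two balls then differ by $O(\sqrt N)$. If the balls have radius $\xi$, it follows that

$$|N\kappa(T)+\Xi(T)|\le N\xi\,\|\nabla w\|_\infty+O(\sqrt N).$$

For small fixed $\xi$, Eq. (32) gives $|\kappa(T_b)-\kappa(T_a)|\ge c/2$.

It remains to relate the slope of $\kappa(T)$ to the Fisher information. Let $\pi_i$ be the eigenvalues of $\rho$. Linear response gives $\partial_\kappa p=-N\beta\,\Gamma$, where

$$\Gamma=\sum_{ij}|(A-p)_{ij}|^2\,\frac{\pi_i-\pi_j}{\ln\pi_i-\ln\pi_j}$$

is the Duhamel variance. The inequality $1\le y\coth y\le1+y^2/3$ yields the standard bound

$$0\le\Delta^2A-\Gamma\le\frac\beta{12}\langle[A,[H,A]]\rangle=\frac\beta{12}\langle|\nabla A|^2\rangle\to0.$$

Since $A$ equals $1$ on $B_1$ and $0$ on $B_2$, we obtain $\Gamma=\frac14+o(1)$ at $p=1/2$, uniformly in $T$. By the implicit function theorem, $\kappa(T)$ is smooth. Differentiating $p(T,\kappa(T))=1/2$ gives the Clausius–Clapeyron relation

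$$T\,\partial_Tp=N\,\Gamma\,\kappa'(T).$$

By (4), $T^2F_T\ge[\frac14+o(1)]N^2\kappa'(T)^2$. The Cauchy–Schwarz inequality bounds the average in (29) from below by a positive constant times $N^2/(T_b-T_a)^2$, which is of order $N^{4/3}$. ∎

## 9 Conclusion

We have determined the asymptotically optimal equilibrium precision of one mobile impurity in a trapped, weakly interacting Bose gas, over the traps (3). A position measurement attains it, and thereby saturates the QFI of all $N+1$ particles.

The precision of 3–4% for $M=1000$ in Ref. [7] corresponds to $T^2F_T\approx0.6$–$1.1$. That work quotes 4.4% for the QFI of Ref. [2] at the same $M$, and a noninteracting harmonic impurity cannot go below 1.8%. In contrast, the error (8) decreases as $N^{-2/3}$, and the gain is due entirely to the boson–impurity interaction. For orientation, its leading term is 0.17% for $N=10^4$, $t=1/2$, $\Delta\mu=0.1\,\hbar\omega$ and $M=1000$. This number omits finite-size corrections, and our theorems make no quantitative prediction at $N\sim100$.

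The results also determine the gain $\zeta_T=\mathcal F_T[\rho]-\mathcal F_T[\rho_B]$ introduced in Ref. [7], for the optimal trap. By (6), (7) and (19), it is $\frac94\zeta(3)^2\Delta\mu^2T^2$ to leading order, and it dominates the QFI of the gas itself. The engineered spin networks of Refs. [9,10] reach $N^2$; Theorem 1(a) shows that $N^{4/3}$ is the ceiling in the present setting.

The gain has costs. It needs an impurity trap of depth of order $N\hbar\omega$ and a smooth boson–impurity potential whose range stays fixed in oscillator units. We count independent canonical samples, as Ref. [7] does, so the system must exchange heat with a reservoir. We do not count the equilibration time, which can be very long in the double well. The harmonic protocol of Sec. 7 avoids that barrier. We also assume that $N$ is known. Heuristically, the signal depends on $N-\zeta(3)T^3$, so number fluctuations should stay below $N^{1/3}$ for Eq. (8) and below $N^{3/4}$ for Theorem 2. For the dilute gas we have proved only the averaged lower bound (29), and the sharp pointwise result there remains open.
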